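\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^{2}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Minimal surfaces and sections of circle bundles]{Minimal surfaces and sections of circle bundles:\\ a counterexample and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53A10; Secondary 49Q15, 30F35}
\keywords{minimal surfaces, rectifiable sections, Schwarz reflection}

\begin{abstract}
Chac\'on and Johnson stated that a circle bundle of even Euler number over a compact Riemann surface, with a Sasaki metric, always contains a smooth embedded minimal surface which is a section off finitely many fibers. This is false: the unit tangent bundle of almost every hyperbolic surface of genus at least $3$ contains no such surface. We give short proofs of two corrected statements. One gives up the section property, and the other gives up smoothness along the exceptional fibers.
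\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:M\to\Sigma$ be an oriented circle bundle over a compact connected Riemann surface, with Euler number $e(M)$. Give $M$ a Sasaki metric, so that the fibers are geodesics and $\pi$ is a Riemannian submersion. The main theorem of Chac\'on and Johnson \cite[Theorem 3.7]{CJ} asserts that, when $e(M)$ is even, some mass-minimizing rectifiable section of $M$ is a smooth embedded minimal surface, homeomorphic to $\Sigma$ with finitely many cross-caps. \emph{This assertion is false, so it cannot be proved at full strength.} We show that if $\Sigma$ is a generic hyperbolic surface of genus at least $3$, then no closed embedded minimal surface in its unit tangent bundle, minimizing or not, meets almost every fiber exactly once (Theorem \ref{thm:false}).

We also prove two corrected statements for all Sasaki metrics (Theorem \ref{thm:true}). If the surface need not be a section, there is a smooth, embedded, area-minimizing surface with the asserted topology. If creases are allowed along $|e(M)|/2$ prescribed fibers, there is an embedded surface with the asserted topology which is a smooth minimal section away from those fibers. No result of \cite{CJ} is used.

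The obstruction can be seen in the example that motivates \cite{CJ}, the Pontryagin cycle studied by Borrelli and Gil-Medrano \cite{BG}. This is a totally geodesic projective plane in the unit tangent bundle of the round sphere. It contains one fiber, meets every other fiber once, and is invariant under the half-turn about the fiber it contains. Over a hyperbolic surface, Schwarz reflection forces the same symmetry on the lift to the hyperbolic plane, and most Fuchsian groups are incompatible with it.

The tools are known. Reflection about a fiber is a standard device in homogeneous $3$-manifolds; see Sa Earp and Toubiana \cite{ST}. That generic surface groups of genus at least $3$ are maximal Fuchsian groups is due to Greenberg \cite{Gr}; see also Singerman \cite{Si}. Lerma and Manzano \cite{LM} proved that a minimal section exists when $e(M)=0$, and we borrow their use of the vertical Jacobi field on a stable surface. We know of no earlier counterexample to the theorem of \cite{CJ}.

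\section{Minimal graphs}

A \emph{Sasaki metric} on $M$ has the form $\pi^{*}g_{\Sigma}+\omega^{2}$, where $\omega$ is a positive constant multiple of a connection form. The unit vertical field $\xi$ is a Killing field, whose flow we denote by $\varphi_{t}$. A surface is \emph{vertical} at a point if it is tangent to $\xi$ there. The following definition is that of \cite{CJ}.

\begin{defn}
A \emph{rectifiable section} of $M$ is an integer-multiplicity rectifiable $2$-current $T$ such that
\begin{enumerate}
\item the Jacobian of $\pi$ on the oriented tangent plane of $T$ is nonnegative $\|T\|$-almost everywhere;
\item $\pi_{\#}T=[\Sigma]$;
\item $\partial T\equiv0$ modulo $2$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:once}
If the support of a rectifiable section $T$ is a smooth closed surface $S$, then $S$ meets almost every fiber exactly once. Indeed, by (1), (2) and the area formula, the multiplicities of $T$ at the points of almost every fiber add up to $1$. By (3) and the constancy theorem, the multiplicity has constant parity on each component of $S$. On an odd component it is at least $1$ almost everywhere. On an even component it must vanish almost everywhere on the open set of nonvertical points. That set is then empty, since it lies in $\spt T$, and so the component projects to a null set.
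\end{rem}

We quote two standard results of geometric measure theory. They are needed for the corrected statements, but not for the counterexample.

\begin{thm}\label{thm:gmt}
Let $N$ be a closed Riemannian $3$-manifold.
\begin{enumerate}
\item[(a)] \cite{Fl,Fe70} Every nonzero class in $H_{2}(N;\Z/2)$ contains a mod-$2$ cycle of least mass. Every such cycle is a smooth closed embedded minimal surface, possibly disconnected or one-sided.
\item[(b)] \cite{GMT,HS,St} Let $T$ be an integral $2$-current in $N$ which minimizes mass in small balls. Suppose $\partial T$ is a smooth closed embedded curve $C$ with multiplicity one, possibly empty or disconnected. Then $\spt T$ is a smooth compact embedded minimal surface. Its boundary is a union of components of $C$, and the other components of $C$ lie in its interior.
\end{enumerate}
\end{thm}

In (b), the references give $C^{1,\alpha}$ regularity along $C$, and Schauder theory then gives smoothness.

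Fix a finite set $P=\{p_{1},\dots,p_{k}\}\subset\Sigma$, possibly empty, and put $\Sigma^{*}=\Sigma\setminus P$. A smooth section $\sigma$ over $\Sigma^{*}$ has an index at each $p_{j}$, namely its winding number in a trivialization over a disk about $p_{j}$. A list of integers occurs as the indices of some section exactly when its sum is $e(M)$. If $\sigma$ has finite area, it defines a current $[\sigma]$, and
\begin{equation}\label{eq:bdry}
\partial[\sigma]=-\sum_{j}\ind_{p_{j}}(\sigma)\,[\pi^{-1}(p_{j})].
\end{equation}
To see this, remove the disks of radius $r$ about $P$ and apply Stokes' theorem. Then let $r\to0$ along a sequence for which $r$ times the length of the boundary curves tends to $0$. Such a sequence exists because the area is finite.

\begin{prop}\label{pro:graph}
Let $\epsilon_{1},\dots,\epsilon_{k}\in\{\pm1\}$ satisfy $2\sum\epsilon_{j}=e(M)$. Among the smooth sections over $\Sigma^{*}$ with index $2\epsilon_{j}$ at each $p_{j}$, there is one of least area. It is a minimal surface, it defines a rectifiable section, and its closure is homeomorphic to $\Sigma$ with $k$ cross-caps.
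\end{prop}

\begin{proof}
Some sections with these indices have finite area: take one equal to $e^{2i\epsilon_{j}\theta}$ in polar coordinates about each $p_{j}$. Let $\tau$ be any such section of finite area. It identifies $\pi^{-1}(\Sigma^{*})$ with $\Sigma^{*}\times S^{1}$. The double cover $(x,z)\mapsto(x,z^{2})$ extends across the missing fibers, because the indices are even. We obtain a double cover $q:M'\to M$ by a circle bundle, to which we pull back the metric, and $\tau$ lifts to a section $\tau'$ with indices $\epsilon_{j}$. Since $M$ has only finitely many double covers, it suffices to minimize in each $M'$ that arises. We write $\pi$ also for the projection of $M'$.

Let $C_{j}\subset M'$ be the fiber over $p_{j}$, and let $C=\bigcup C_{j}$. By the compactness theorem \cite[4.2.17]{GMT}, there is an integral current $T$ of least mass in $M'$ subject to
\[
\partial T=-\sum\epsilon_{j}[C_{j}],\qquad\pi_{\#}T=[\Sigma].
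\]
By \eqref{eq:bdry}, every finite-area section with indices $\epsilon_{j}$ is a competitor. We show that $T$ is such a section.

By Theorem \ref{thm:gmt}(b), $\spt T\setminus C$ has finitely many components $Y_{1},\dots,Y_{m}$. Each is an orientable stable minimal surface, and is the interior of a compact surface whose boundary, possibly empty, lies along $C$. If $n$ is a unit normal of $Y_{i}$, then $\nu=\langle n,\xi\rangle$ is a Jacobi field which vanishes on the boundary. By stability, $\nu$ is either identically zero or a first Dirichlet eigenfunction, and in the second case it has no zero in $Y_{i}$. In the first case $Y_{i}$ is a union of fibers. In the second, $\pi:Y_{i}\to\Sigma^{*}$ is a proper local diffeomorphism, hence a finite covering, and $Y_{i}$ meets every fiber over $\Sigma^{*}$. The second case occurs, since $\pi_{\#}T\neq0$. As the $Y_{i}$ are disjoint, the first case does not occur.

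For $i\neq l$, move each point of $Y_{i}$ along $\xi$ until it first reaches $Y_{l}$. This defines a map of connected coverings of $\Sigma^{*}$, which must be onto. Hence all the $Y_{i}$ have the same degree $d$. Orient them by $\pi$ and write $T=\sum n_{i}[Y_{i}]$ with nonzero integers $n_{i}$. Then $d\sum n_{i}=1$, so each $Y_{i}$ is a section and $\sum n_{i}=1$. Disjoint sections have the same indices, so \eqref{eq:bdry} gives $\partial T=\partial[Y_{1}]$. Thus $[Y_{1}]$ is a competitor, and minimality forces $T=[Y_{1}]$. By \eqref{eq:bdry} again, $Y_{1}$ has indices $\epsilon_{j}$.

No $C_{j}$ lies in the interior of $\spt T$, for its two sides would together give it even multiplicity in $\partial T$. So $\spt T$ is a compact surface with boundary $C$ and with interior diffeomorphic to $\Sigma^{*}$. It is therefore $\Sigma$ with $k$ open disks removed. The map $q$ is injective on $Y_{1}$ and identifies antipodal points of each $C_{j}$. Hence $q(Y_{1})$ is a minimal section with indices $2\epsilon_{j}$, whose closure is $\Sigma$ with $k$ cross-caps. Its boundary is even by \eqref{eq:bdry}, so it is a rectifiable section.
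\end{proof}

\section{Singularities}

We now ask whether a minimal section can close up smoothly across its exceptional fibers. The first step is to describe a smooth minimal surface that meets almost every fiber once. Recall that minimal surfaces in a real-analytic metric are real-analytic \cite{Mo}.

\subsection{Vertical points}

\begin{prop}\label{pro:vertical}
Suppose the Sasaki metric is real-analytic. Let $S\subset M$ be a smooth closed embedded minimal surface which meets almost every fiber exactly once. Then there is a finite set $P\subset\Sigma$ such that $S$ is the union of $\pi^{-1}(P)$ and a smooth section over $\Sigma\setminus P$.
\end{prop}

\begin{proof}
Let $S$ be vertical at a point $a$. Choose analytic coordinates $(x,y,t)$ centered at $a$, with $\pi(x,y,t)=(x,y)$ and $\xi=\partial_{t}$, in which $S$ is a graph $y=h(x,t)$ over a small square $I\times I$. The vertical points of this graph are the zeros of $v=\partial h/\partial t$. The metric does not depend on $t$, so differentiating the minimal surface equation shows that $v$ solves a homogeneous linear elliptic equation.

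For no $x_{0}$ does $v(x_{0},\cdot)$ take both signs. Otherwise there would be $t_{1}<t_{2}<t_{3}$ with $h(x_{0},t_{2})$ strictly above both $h(x_{0},t_{1})$ and $h(x_{0},t_{3})$, or strictly below both. This persists for $x$ near $x_{0}$. By the intermediate value theorem, $S$ would then meet twice each fiber over a nonempty open set.

Suppose $v(0,t_{0})\neq0$ for some $t_{0}$, say $v(0,t_{0})>0$. Then $v(x,t_{0})>0$ for small $x$, and so $v\geq0$ on a strip about $\{0\}\times I$. Since $v(0,0)=0$, the strong maximum principle gives $v\equiv0$ on the strip, a contradiction. Hence $v(0,\cdot)\equiv0$. That is, $S$ contains a segment of the fiber about $a$ and is vertical along it. The vertical points of $S$ thus form an open and closed subset of each fiber. They make up $\pi^{-1}(P)$ for some compact set $P$, which has measure zero by hypothesis.

Suppose $P$ has an accumulation point, and take $a$ above it. Then $v(x_{n},\cdot)\equiv0$ for a sequence of nonzero $x_{n}\to0$. By analyticity, the component of $S$ through $a$ is vertical everywhere, so it is a union of fibers over points of $P$. The other components meet almost every fiber and form a compact set, so they meet every fiber. This contradicts the disjointness of components. Therefore $P$ is finite.

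Over $\Sigma\setminus P$, the projection of $S$ is a proper local diffeomorphism. It is thus a covering, and it has one sheet by hypothesis.
\end{proof}

\subsection{Half-turns}

Now let $\Sigma=\Hy/\Gamma$ be a closed hyperbolic surface, and suppose that the connection has \emph{constant curvature}: $d\omega=c\,\pi^{*}dA$ for a constant $c$. The unit tangent bundle $T_{1}\Sigma$, with its usual Sasaki metric, is an example.

Let $\widetilde{M}\to\Hy$ be the pull-back of $M$, and let $p\in\Hy$. Take polar coordinates $(r,\theta)$ about $p$, and trivialize $\widetilde{M}$ by parallel transport along the rays from $p$. The metric becomes
\[
dr^{2}+\sinh^{2}r\,d\theta^{2}+\bigl(dt+c(\cosh r-1)\,d\theta\bigr)^{2}.
\]
It is real-analytic, and
\[
\rho_{p}(r,\theta,t)=(r,\theta+\pi,t)
\]
is an isometry of $\widetilde{M}$. This isometry fixes the fiber over $p$ pointwise and covers the half-turn of $\Hy$ about $p$.

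\begin{prop}\label{pro:halfturn}
Suppose $e(M)\neq0$, and suppose $M$ contains a smooth closed embedded minimal surface $S$ which meets almost every fiber exactly once. Then $\Gamma$ is properly contained in a Fuchsian group.
\end{prop}

\begin{proof}
Let $P$ be the finite set of Proposition \ref{pro:vertical}. It is nonempty, because $M$ has no global section. Let $\widetilde{P}\subset\Hy$ and $\widetilde{S}\subset\widetilde{M}$ be the preimages of $P$ and $S$. The surface $\widetilde{S}$ is properly embedded. It is also connected, being the closure of a section over the connected set $\Hy\setminus\widetilde{P}$.

Fix $p\in\widetilde{P}$. Near a point of the fiber over $p$, choose normal coordinates $(x,y)$ at $p$ in which $\widetilde{S}$ is a graph $y=h(x,t)$. Then $h(0,t)=0$, since $\widetilde{S}$ contains the fiber. As $\rho_{p}(x,y,t)=(-x,-y,t)$, the minimal surface $\rho_{p}(\widetilde{S})$ is the graph of $\hat{h}(x,t)=-h(-x,t)$. The functions $h$ and $\hat{h}$ have the same values and the same first derivatives along $x=0$. They are analytic solutions of the same elliptic equation, so they have the same Taylor series and agree near the origin. Two connected, properly embedded analytic surfaces which share an open set coincide. Hence
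\[
\rho_{p}(\widetilde{S})=\widetilde{S}.
\]
The fibers contained in $\widetilde{S}$ are exactly those over $\widetilde{P}$. So the half-turn about $p$ preserves $\widetilde{P}$.

Let $G$ be the group of all orientation-preserving isometries of $\Hy$ which preserve $\widetilde{P}$. The set $\widetilde{P}$ is discrete and infinite. An element of $G$ close enough to the identity therefore fixes two given points of $\widetilde{P}$, and so is the identity. Thus $G$ is discrete. It contains the torsion-free group $\Gamma$, and it also contains a half-turn.
\end{proof}

The next lemma is Greenberg's \cite{Gr}. We include the dimension count.

\begin{lem}\label{lem:maximal}
Let $g\geq3$. For almost every point $\Hy/\Gamma$ of the Teichm\"uller space $\mathcal{T}_{g}$, the group $\Gamma$ is not properly contained in any Fuchsian group.
\end{lem}

\begin{proof}
Suppose $G\supsetneq\Gamma$ is Fuchsian. The index $n\geq2$ is finite, since $\Gamma$ is cocompact. Let $\Hy/G$ have genus $\gamma$ and cone points of orders $m_{1},\dots,m_{s}$. The Riemann--Hurwitz formula gives
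\[
2g-2=n\Bigl(2\gamma-2+\sum_{i=1}^{s}\bigl(1-\tfrac{1}{m_{i}}\bigr)\Bigr)\geq4\gamma-4+s.
\]
The Teichm\"uller space of $G$ is therefore a manifold of dimension
\[
6\gamma-6+2s\leq4g-2<6g-6=\dim\mathcal{T}_{g}.
\]
Restriction to $\Gamma$ maps it smoothly into $\mathcal{T}_{g}$, so its image is a null set. There are only countably many abstract groups $G$, and countably many embeddings of the surface group in each.
\end{proof}

\begin{thm}\label{thm:false}
Let $g\geq3$. For almost every hyperbolic surface $\Sigma$ of genus $g$, the following holds. Let $M\to\Sigma$ be a circle bundle with $e(M)\neq0$, with the Sasaki metric of a connection of constant curvature. Then no smooth closed embedded minimal surface in $M$ is the support of a rectifiable section, or is a section over the complement of a finite set.

In particular, $M=T_{1}\Sigma$, whose Euler number $2-2g$ is even, is a counterexample to \cite[Theorem 3.7]{CJ}.
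\end{thm}

\begin{proof}
A surface of either kind meets almost every fiber exactly once; for the first kind this is Remark \ref{rem:once}. Now apply Proposition \ref{pro:halfturn} and Lemma \ref{lem:maximal}.
\end{proof}

\subsection{Cross-caps}

We return to an arbitrary Sasaki metric and prove the corrected theorem.

\begin{thm}\label{thm:true}
Let $M$ be a circle bundle over a compact connected Riemann surface $\Sigma$, with a Sasaki metric and with $e(M)$ even.
\begin{enumerate}
\item[(a)] Suppose $e(M)\neq0$. There are classes $\alpha\in H_{2}(M;\Z/2)$ with $\pi_{*}\alpha=[\Sigma]$, and each of them contains a mass-minimizing mod-$2$ cycle $S$. Every such $S$ is a connected, smooth, embedded minimal surface, homeomorphic to $\Sigma$ with a finite, positive number of cross-caps. Its area is at most the mass of any rectifiable section in the class $\alpha$.
\item[(b)] Let $P\subset\Sigma$ be any set of $|e(M)|/2$ points. There is a rectifiable section which is a smooth minimal section over $\Sigma\setminus P$, and whose support is homeomorphic to $\Sigma$ with $|e(M)|/2$ cross-caps. In particular, if $e(M)=0$, there is a smooth global minimal section.
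\end{enumerate}
\end{thm}

\begin{proof}
Part (b) is Proposition \ref{pro:graph}, with every $\epsilon_{j}$ equal to the sign of $e(M)$.

For (a), consider the Gysin sequence
\[
H_{2}(M;\Z/2)\xrightarrow{\ \pi_{*}\ }H_{2}(\Sigma;\Z/2)\longrightarrow H_{0}(\Sigma;\Z/2).
\]
The second map is multiplication by $e(M)$, which is zero modulo $2$. So the classes $\alpha$ exist. Theorem \ref{thm:gmt}(a) gives a minimizer $S$ in $\alpha$ and shows that it is a smooth embedded minimal surface. The mass inequality holds because reduction modulo $2$ does not increase mass. It remains to find the topology of $S$.

Some component $S_{0}$ of $S$ has odd degree over $\Sigma$, so it meets every fiber. If $S_{1}$ were another component, there would be a first $t>0$ at which $\varphi_{t}(S_{1})$ meets $S_{0}$. Near each common point, one of these minimal surfaces lies on one side of the other. By the maximum principle, $\varphi_{t}(S_{1})=S_{0}$. Then $S_{0}+S_{1}$ is null-homologous modulo $2$, and deleting both components lowers the mass. Hence $S$ is connected.

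The Euler class pulls back to zero on $M$. If $S$ were orientable, of odd degree $d$, evaluating this pull-back on $S$ would give $d\cdot e(M)=0$. Hence $S$ is nonorientable.

Since the degree is odd, $\pi^{*}:H^{1}(\Sigma;\Z/2)\to H^{1}(S;\Z/2)$ preserves the cup product pairing, and so is injective. Every class in its image has square zero, whereas a nonorientable surface has a class of nonzero square. Thus $\dim H^{1}(S;\Z/2)=2g+k$, where $g$ is the genus of $\Sigma$ and $k\geq1$. By the classification of surfaces, $S$ is $\Sigma$ with $k$ cross-caps.
\end{proof}

\begin{rem}
The step of \cite{CJ} that fails is the claim, made in the proof of Corollary 3.5 there, that the horizontal blow-up at a singular point winds around the fiber at constant speed. The limiting functional $\int|\nabla u|$ does not detect this speed. For any $u=e^{i\psi(\theta)}$ with $\psi'>0$, its first variation in the direction of a single-valued function $h$ is $\iint\partial_{\theta}h\,d\theta\,dr=0$. The test function used there contains a multiple of $\theta$ and is not single-valued. The constant-speed claim is then used to conclude that the surface is $C^{1}$ along the fiber.
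\end{rem}

\begin{rem}
The two parts of Theorem \ref{thm:true} cannot be merged. On the bundles of Theorem \ref{thm:false} with even Euler number, the surfaces in (a) are not sections, and those in (b) fail to be smooth along at least one fiber. Note also that the sections of Proposition \ref{pro:graph} are shown to minimize area only among smooth sections with the same singular points and indices. We do not decide whether a minimizer among all rectifiable sections has finitely many singular fibers.
\end{rem}

\end{document}
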